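# An Optimal Adaptive Variance-reduced Method for Finite-sum Monotone Variational Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variance reduction lowers by a factor of up to $\sqrt n$ the cost of solving a monotone variational inequality whose operator is a sum of $n$ terms. The methods that achieve this need a global Lipschitz constant and a suitable sampling distribution. We propose a method that needs neither, and that applies to locally Lipschitz terms on unbounded domains. Its stepsize is an explicit function of an a posteriori local estimate, and its sampling probabilities are learned from observed difference quotients. A Lyapunov function decreases along every realization, so the iterates converge surely. Let $L_\star$ be the mean-square Lipschitz modulus under the best sampling distribution, let $D$ be the initial distance to a solution, and set $\kappa=L_\star D^2/\epsilon$. Apart from a start-up cost that is logarithmic in the initial stepsize, the method reaches an expected gap $\epsilon$ with $O(n+n\kappa^{2/3}+\sqrt n\,\kappa)$ evaluations of single terms. We prove a matching lower bound for all randomized algorithms. The term $n\kappa^{2/3}$, which is absent when the distribution is given, is therefore the exact cost of having to learn it.

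## 1 Introduction

We study finite-sum inclusions of the form

$$0\in T(x):=F(x)+\partial g(x),\qquad F=F_1+\dots+F_n, \tag{1.1}$$

under the following assumptions.

- **A1** Each $F_i:\mathbb R^d\to\mathbb R^d$ is *locally* Lipschitz continuous, and the sum $F$ is monotone.
- **A2** The function $g:\mathbb R^d\to\mathbb R\cup\{\infty\}$ is proper, convex and lower semicontinuous.
- **A3** The set $\operatorname{zer}T$ is nonempty.

The components $F_i$ need not be monotone. Matrix games, robust empirical risk minimization and Lagrangian formulations of programs with many constraints all have this structure. The cost of a method is the number of component evaluations it makes. Accuracy is measured by the restricted gap function [16]

$$\operatorname{Gap}_{x^\star,\delta}(y):=\sup_{u\in\operatorname{dom}g\cap\overline B(x^\star,\delta)}\{g(y)-g(u)+\langle F(u),y-u\rangle\},\qquad x^\star\in\operatorname{zer}T,\ \delta>0, \tag{1.2}$$

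which is nonnegative, as the choice $u=x^\star$ shows.

### 1.1 Known constants

Given a set $\mathcal V$ and a probability vector $p$ with positive entries, let $L_p$ be the smallest constant such that

$$\sum_{i=1}^n\frac1{p_i}\|F_i(x)-F_i(y)\|^2\le L_p^2\|x-y\|^2\qquad\forall x,y\in\mathcal V. \tag{1.3}$$

We write $L_{\rm u}$ for its value at the uniform distribution, and set $L_\star:=\inf_pL_p$. If $L_F$ and $M_i$ are the Lipschitz moduli of $F$ and $F_i$ on $\mathcal V$, then

$$\max\Big\{L_F,\ \big(\textstyle\sum_iM_i^2\big)^{1/2}\Big\}\le L_\star\le\min\Big\{L_{\rm u},\ \textstyle\sum_iM_i\Big\},\qquad L_{\rm u}\le\sqrt n\,L_\star. \tag{1.4}$$

The first inequality follows from Cauchy–Schwarz and from $M_i^2\le p_iL_p^2$. The last one is an equality when only one component is nonconstant, so the choice of $p$ can be worth a factor $\sqrt n$.

Variance reduction was brought to strongly monotone problems by Palaniappan and Bach [19], and to matrix games by Carmon, Jin, Sidford and Tian [7]. For general monotone $F$ with global constants, Alacaoglu and Malitsky [2] reach an expected gap $\epsilon$ at cost

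$$O\big(n+\sqrt n\,L_pD^2/\epsilon\big), \tag{1.5}$$

where $D$ bounds the distance from the starting point to the points used in the gap. Han, Xie and Zhang [10] show that (1.5) is optimal for mean-square smooth problems among methods obeying a span condition. Guarantees for the residual are obtained in [6], and refinements for very uneven component constants in [8]. These methods take the sampling distribution and the corresponding Lipschitz constants as input.

### 1.2 Unknown constants

Methods that evaluate the whole of $F$ at each iteration can do without Lipschitz constants. Examples are the adaptive golden ratio algorithm [12, 1, 22] and the parameter-free extragradient methods of [21]. Our starting point is the scheme of Ou, Themelis and Latafat [18], which builds on [13]. One of its instances takes

$$\gamma_{k+1}=\min\Big\{\gamma_k\sqrt{\tfrac12+\tfrac{\gamma_k}{\gamma_{k-1}}},\ \frac1{5L_k}\Big\},\qquad L_k=\frac{\|F(x^k)-F(x^{k-1})\|}{\|x^k-x^{k-1}\|}. \tag{1.6}$$

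The estimate $L_k$ becomes available only after the step with $\gamma_k$ has been made. The analysis in [18] tolerates this delay because its Lyapunov function contains residual terms, which pay in advance for a step that proves too long. Progress is recorded by the quantity

$$V_k(u):=g(x^k)-g(u)+\langle F(x^k),x^k-u\rangle\ \ge\ g(x^k)-g(u)+\langle F(u),x^k-u\rangle, \tag{1.7}$$

which is nonnegative when $u$ is a solution.

Applied to (1.1), a full-operator method pays $n$ evaluations per iteration. Its worst-case cost is then of order $nL_FD^2/\epsilon$, up to $\sqrt n$ times (1.5). Stochastic versions of the golden ratio algorithm were already asked for in [12]. To our knowledge, it has remained open whether (1.5) can be attained when no constant is known. The stochastic linesearch methods of [11, 25] treat general expectations and do not give this bound. Adaptive variance reduction is available for minimization, for instance in [9] under a boundedness assumption. Rules for learning $p$ are studied in [15, 5], with a known bound on the sampled quantities.

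Two obstacles prevent a direct use of (1.6). A stepsize that depends on the current sample biases the estimator. Moreover, a component that has not been drawn recently may be arbitrarily steep at the current point.

We therefore apply the idea of [18] to whole epochs. The numerator of $L_k$ in (1.6) is the error made in predicting $F(x^k)$ by $F(x^{k-1})$. We replace this prediction by a stochastic one built over $O(n)$ cheap steps, and measure its error exactly at the end of the epoch. The next stepsize is inversely proportional to that error, subject to a cap on its growth. When the error is too large, a residual term in the Lyapunov function pays for a step along the last exactly known operator value. No epoch is repeated, and every epoch adds a positive weight to the ergodic average.

The other ingredients also have precedents. The outer update is a hybrid proximal extragradient step [23, 14], and using variance reduction on proximal subproblems goes back to [19, 7]. The estimator is SARAH [17], which was applied to cocoercive problems in [4]. Square-root sampling weights mixed with the uniform distribution appear in [5].

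Our contributions are the following, with $\kappa=L_\star D^2/\epsilon$.

(i) We give a method that uses no problem constants and converges for every realization under A1–A3. After a logarithmic start-up it attains both (1.5) for uniform sampling and the bound

$$O\big(n+n\kappa^{2/3}+\sqrt n\,\kappa\big), \tag{1.8}$$

with all moduli taken on an explicit ball around a solution.

(ii) We show that no randomized algorithm improves on (1.8), even if it is told $L_\star$ and $D$.

Thus the best sampling distribution can be learned at the price of a constant factor when $\kappa\ge n^{3/2}$. At $\kappa=\sqrt n$, not knowing it costs a factor of order $n^{1/3}$. The results are stated in Section 2. The upper bounds are proved in Section 3 and Appendix A, and the lower bound in Appendix B.

### 1.3 Notation

The norm is Euclidean, $\overline B(x,\delta)$ is a closed ball, and $\operatorname{prox}_{\gamma g}=(\mathrm{id}+\gamma\partial g)^{-1}$. We write $[s]_+=\max\{s,0\}$ and $\log_+s=[\log s]_+$, and use the conventions $0/0=0$ and $1/0=\infty$.

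## 2 Proposed algorithm

### 2.1 The outer iteration

The method maintains a center $z^k$, a stepsize $\gamma_k$, and a pair $t^k\in T(x^k)$ for which $F(x^k)$ is stored. We abbreviate

$$b_k:=\|x^k-z^k\|,\qquad\tau_k:=\gamma_k\|t^k\|,\qquad S_k:=b_k+\tau_k. \tag{2.1}$$

Epoch $k$ starts at $x^k$ and approximately solves the proximal subproblem $0\in x-z^k+\gamma_kT(x)$. Its initial residual has norm at most $S_k$.

> **Algorithm 2.1 (adaVR)**
>
> Choose $z^0\in\mathbb R^d$ and $\gamma_0>0$.
>
> Set $x^0=\operatorname{prox}_{\gamma_0g}(z^0-\gamma_0F(z^0))$, $\ t^0=F(x^0)-F(z^0)+\frac{z^0-x^0}{\gamma_0}$, and $G_1=\dots=G_n=0$.
>
> Repeat for $k=0,1,\dots$
>
> 1. Run Algorithm 2.2 to obtain $(\tilde x^k,\tilde t^k,L_k)$.
> 2. $\gamma_{k+1}=\min\big\{\frac65\gamma_k,\ \frac1{64L_k}\big\}$.
> 3. If $\gamma_kL_k\le\frac1{16}$, set $(x^{k+1},t^{k+1},\lambda_k)=(\tilde x^k,\tilde t^k,\gamma_k)$. Otherwise set $(x^{k+1},t^{k+1},\lambda_k)=(x^k,t^k,\gamma_{k+1})$.
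> 4. $z^{k+1}=z^k-\lambda_kt^{k+1}$.

We call an epoch *long* in the first case of step 3 and *short* in the second. A short epoch discards its endpoint but still moves the center.

### 2.2 The epoch

The weights $G_i$ are carried from one epoch to the next. Each index is drawn with the current probabilities

$$p_i=\frac1{2n}+\frac{\sqrt{G_i}}{2\sum_{l=1}^n\sqrt{G_l}}, \tag{2.2}$$

or uniformly if all the weights vanish.

> **Algorithm 2.2 (epoch $k$)**
>
> Set $\beta=1-\frac1n$, $\ y^0=x^k$, $\ v^0=F(x^k)$, and $w^0=x^k-z^k+\gamma_kt^k$.
>
> Repeat for $j=0,1,\dots$ as long as $j<2n$ and $\|w^j\|\le(\beta^j+\frac1{16})S_k$
>
> 1. $y^{j+1}=\operatorname{prox}_{\frac{\gamma_k}ng}\big(y^j-\frac1n(y^j-z^k+\gamma_kv^j)\big)$.
> 2. Draw $i=i_j$ from (2.2), and set $\xi^j=\frac1{p_i}\big(F_i(y^{j+1})-F_i(y^j)\big)$.
> 3. $v^{j+1}=v^j+\xi^j$ and $w^{j+1}=\gamma_k\xi^j-(n-1)(y^{j+1}-y^j)$.
> 4. $G_i\leftarrow G_i+\ell_j^2/p_i$, where $\ell_j=\frac{\|F_i(y^{j+1})-F_i(y^j)\|}{\|y^{j+1}-y^j\|}$.
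>
> With $J$ the index at which the loop stops, return $\tilde x^k=y^J$, $\ \tilde t^k=F(y^J)-v^J+\frac{w^J-y^J+z^k}{\gamma_k}$, and
>
> $$L_k=\frac{\|F(y^J)-v^J\|}{S_k}+\frac{[\|w^J\|-\beta^JS_k]_+}{\gamma_kS_k}. \tag{2.3}$$

An epoch uses at most $5n$ component evaluations and $2n$ proximal steps. The method stores $O(d+n)$ numbers, and a binary tree implements (2.2) in $O(\log n)$ operations per draw.

The vector $w^j$ is the residual of the subproblem with $v^j$ in place of $F(y^j)$. The first term in (2.3) is the prediction error. The second measures how far $w^j$ falls short of a geometric decay. The next lemma, proved in Appendix A.1, bounds both by sampled difference quotients, *however large $\gamma_k$ is*. We denote by $\mathbb E_k$ the expectation conditional on the draws made before epoch $k$.

**Lemma 2.1 (key estimate).** *Suppose that A1 and A2 hold and that $t^k\in T(x^k)$. Let $Q_k:=\sum_{j<J}(\ell_j/p_{i_j})^2$, each probability being the one used at the corresponding draw. Then:*

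1. *$\tilde t^k\in T(\tilde x^k)$, and $\|y^j-x^k\|\le\frac98S_k$ for all $j\le J$.*
2. *If $\gamma_kL_k\le\frac1{16}$, then $\|\tilde x^k-z^k+\gamma_k\tilde t^k\|\le\frac15S_k$.*
3. *$\mathbb E_k[L_k^2]\le\frac5{n^2}\mathbb E_k[Q_k]$.*
4. *If $y^0,\dots,y^J\in\mathcal V$, then $L_k\le10nL_\star$, with $L_\star$ taken on $\mathcal V$.*

### 2.3 Convergence and complexity

Our Lyapunov function is

$$\mathcal U_k(u):=\|z^k-u\|^2+s_k^2-b_k^2,\qquad s_k:=\tfrac54b_k+\tfrac12\tau_k. \tag{2.4}$$

Expanding the square gives

$$s_k^2-b_k^2\ge\tfrac14S_k^2. \tag{2.5}$$

The gap is evaluated at the average $\bar x^K:=\sum_{k<K}\lambda_kx^{k+1}\big/\sum_{k<K}\lambda_k$.

**Theorem 2.2 (convergence of adaVR).** *Let A1–A3 hold and fix $x^\star\in\operatorname{zer}T$. Set $R:=\sqrt{\mathcal U_0(x^\star)}$, and take $L_\star$ and $L_{\rm u}$ on $\mathcal V:=\overline B(x^\star,5R)$. For $K\ge1$ let*

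$$\mathcal E_K:=\frac{(5/6)^{K/2}}{\gamma_0K^2}+\min\Big\{\frac{L_\star}{K^{3/2}}+\frac{L_\star}{\sqrt n\,K},\ \frac{L_{\rm u}}{\sqrt n\,K}\Big\}.$$

*The following hold, with $C$ an absolute constant.*

1. *For every realization, $\mathcal U_k(x^\star)$ is nonincreasing, all evaluation points lie in $\mathcal V$, and $\gamma_k\ge\min\{\gamma_0,\frac1{640nL_\star}\}$.*
2. *For every realization, $(x^k)$ and $(z^k)$ converge to the same solution.*
3. *$\mathbb E[\operatorname{Gap}_{x^\star,\delta}(\bar x^K)]\le C(R+\delta)^2\mathcal E_K$ for every $\delta>0$.*
4. *$\mathbb E[\min_{k\le K}\operatorname{dist}(0,T(x^k))]\le CR\sqrt K\,\mathcal E_K$.*

**Remark 2.3 (initial stepsize).** Let $D\ge\|z^0-x^\star\|$, and suppose that

$$\gamma_0\|F(x^0)-F(z^0)\|\le\tfrac12\|x^0-z^0\|. \tag{2.6}$$

This holds for all small $\gamma_0$. It can be enforced by halving $\gamma_0$ before the first epoch, at $n$ evaluations per trial. Under (2.6) we have $\tau_0\le\frac32b_0$, and monotonicity of $T$ gives

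$$0\le\gamma_0\langle t^0,x^0-x^\star\rangle\le-\tfrac12b_0^2+\tfrac32b_0D.$$

Hence $b_0\le3D$ and $R^2\le D^2+3b_0^2\le28D^2$. With $\delta=O(D)$, Theorem 2.2(3) then yields an expected gap of at most $\epsilon$ at cost

$$O\Big(\min\Big\{n+n\kappa^{2/3}+\sqrt n\,\kappa+n\log_+\tfrac1{\gamma_0L_\star},\quad n+\sqrt n\,\tfrac{L_{\rm u}D^2}\epsilon+n\log_+\tfrac{\sqrt n}{\gamma_0L_{\rm u}}\Big\}\Big). \tag{2.7}$$

Indeed, the first term of $\mathcal E_K$ is at most $L_\star/K^2$ once $K\ge11\log\frac1{\gamma_0L_\star}$. It is at most $L_{\rm u}/(\sqrt nK^2)$ once $K\ge11\log\frac{\sqrt n}{\gamma_0L_{\rm u}}$. The logarithmic terms do not depend on $\epsilon$.

### 2.4 Sharpness

The term $n\kappa^{2/3}$ does not occur in (1.5), but it cannot be avoided when $p$ is unknown. Below, an *algorithm* is any randomized procedure that makes $N$ adaptive queries $(i,x)\mapsto F_i(x)$ and returns a point $\hat x$. It may know $n$, $L$ and $D$, and no span condition is imposed. The proof is given in Appendix B.

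**Theorem 2.4 (lower bound).** *Let $n,N\ge1$ and $L,D>0$, and set $m:=\lceil8N/n\rceil$. There is a dimension $d$ with the following property. For every algorithm there is an instance of (1.1) satisfying A1–A3, with $g\equiv0$, with $L_\star\le L$ on $\mathbb R^d$, and with a solution $x^\star\in\overline B(0,D)$, such that*

$$\mathbb E[\operatorname{Gap}_{x^\star,D}(\hat x)]\ge\frac{LD^2}{1024\,m\sqrt{\min\{m,n\}}}.$$

**Corollary 2.5 (exact complexity).** *Consider the problems (1.1), in all dimensions, that satisfy A1–A3, have $L_\star\le L$ on $\mathbb R^d$, and have a solution $x^\star\in\overline B(0,D)$. For $\kappa=LD^2/\epsilon>1024$, the number of component evaluations needed in the worst case to ensure $\mathbb E[\operatorname{Gap}_{x^\star,D}(\hat x)]\le\epsilon$ is $\Theta(n\kappa^{2/3}+\sqrt n\,\kappa)$.*

*Proof.* For the upper bound, run adaVR with $z^0=0$ and $\gamma_0=\frac1{2L}$. Then (2.6) holds by (1.4), and $\mathcal E_K\le3LK^{-3/2}+L/(\sqrt nK)$.

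For the lower bound, Theorem 2.4 forces $m\ge\max\{(\kappa/1024)^{2/3},\ \kappa/(1024\sqrt n)\}$. In particular $m\ge2$, so that $N\ge n(m-1)/8\ge nm/16$. ∎

**Remark 2.6 (scope).** The optimality claim concerns the gap and the class in Corollary 2.5. The residual rate in Theorem 2.2(4) is slower than the one obtained in [6] with known constants. When $L_F<L_\star/\sqrt n$, full-operator methods have the better bound. The numerical constants were chosen to keep the proofs short, and no experiments are reported.

## 3 Convergence analysis

The outer iteration can be analyzed without reference to the sampling. Until Section 3.2, the triples $(\tilde x^k,\tilde t^k,L_k)$ in Algorithm 2.1 may come from any source, provided that $L_k\ge0$ and

$$\tilde t^k\in T(\tilde x^k),\qquad\gamma_kL_k\le\tfrac1{16}\ \Longrightarrow\ \|\tilde x^k-z^k+\gamma_k\tilde t^k\|\le\tfrac15S_k. \tag{3.1}$$

Since $t^0\in T(x^0)$, we then have $t^k\in T(x^k)$ for all $k$.

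**Lemma 3.1 (Lyapunov descent).** *Under (3.1), for all $k\ge0$ and $u\in\operatorname{dom}g$,*

$$\mathcal U_{k+1}(u)\le\mathcal U_k(u)-2\lambda_kV_{k+1}(u)-\tfrac1{32}\sigma_k^2, \tag{3.2}$$

*where $\sigma_k=S_k$ if epoch $k$ is long and $\sigma_k=\tau_k$ if it is short.*

*Proof.* The map $z\mapsto\|z-u\|^2-\|z-x^{k+1}\|^2$ is affine with gradient $2(x^{k+1}-u)$. Step 4 therefore gives

$$\|z^{k+1}-u\|^2-b_{k+1}^2=\|z^k-u\|^2-\Delta^2-2\lambda_k\langle t^{k+1},x^{k+1}-u\rangle,\qquad\Delta:=\|x^{k+1}-z^k\|.$$

The inner product is at least $V_{k+1}(u)$, by the subgradient inequality for $g$. It thus suffices to prove that

$$s_{k+1}^2-\Delta^2-(s_k^2-b_k^2)\le-\tfrac1{32}\sigma_k^2. \tag{3.3}$$

*Long epoch.* Here $x^{k+1}-z^{k+1}=\tilde x^k-z^k+\gamma_k\tilde t^k$, so $b_{k+1}\le\frac15S_k$ by (3.1). Moreover,

$$\tau_{k+1}\le\tfrac65\gamma_k\|t^{k+1}\|\le\tfrac65(b_{k+1}+\Delta).$$

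By Cauchy–Schwarz,

$$s_{k+1}\le\tfrac45\cdot\tfrac{37}{16}b_{k+1}+\tfrac35\Delta\le\Big(\big(\tfrac{37}{80}\big)^2S_k^2+\Delta^2\Big)^{1/2}.$$

Now (3.3) follows from (2.5) and $\frac14-(\frac{37}{80})^2>\frac1{32}$.

*Short epoch.* Here $\Delta=b_k$ and $\lambda_k=\gamma_{k+1}\le\frac1{64L_k}<\frac14\gamma_k$. Hence $b_{k+1}\le b_k+\frac14\tau_k$ and $\tau_{k+1}\le\frac14\tau_k$, which gives $s_{k+1}\le s_k-\frac1{16}\tau_k$. The left-hand side of (3.3) is

$$s_{k+1}^2-s_k^2\le-(s_k-s_{k+1})s_k\le-\tfrac1{32}\tau_k^2.\qquad∎$$

### 3.1 A deterministic convergence principle

The next result reduces the rates to a bound on the *sum* of the estimates $L_k$. A few very large estimates are therefore affordable, which is what makes room for learning the distribution.

**Theorem 3.2 (convergence principle).** *Let A1–A3 and (3.1) hold. Fix $x^\star\in\operatorname{zer}T$, let $R^2=\mathcal U_0(x^\star)$, and set*

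$$H_K:=\frac{6(5/6)^{K/2}}{\gamma_0}+384\sum_{k<K}L_k.$$

1. *$\mathcal U_k(x^\star)$ is nonincreasing, $\|z^k-x^\star\|^2+\frac14S_k^2\le R^2$, and $\sum_k\sigma_k^2\le32R^2$.*
2. *$\operatorname{Gap}_{x^\star,\delta}(\bar x^K)\le\frac{12}5(R+\delta)^2H_K/K^2$.*
3. *$\min_{k\le K}\|t^k\|\le16RH_K/K^{3/2}$.*
4. *If $L_k\le\bar L<\infty$ for all $k$, then $\gamma_k\ge\min\{\gamma_0,\frac1{64\bar L}\}$, and $(x^k)$ and $(z^k)$ converge to the same solution.*

*Proof.* (1) Since $-F(x^\star)\in\partial g(x^\star)$, inequality (1.7) gives $V_k(x^\star)\ge0$. The claims follow from (3.2) and (2.5).

(2) Sum (3.2) over $k<K$, and use (1.7) and the convexity of $g$. For $u\in\operatorname{dom}g\cap\overline B(x^\star,\delta)$ we obtain

$$g(\bar x^K)-g(u)+\langle F(u),\bar x^K-u\rangle\le\frac{\mathcal U_0(u)}{2\sum_{k<K}\lambda_k}\le\frac{(R+\delta)^2}{2\sum_{k<K}\lambda_k}. \tag{3.4}$$

Step 2 implies $\frac1{\gamma_{k+1}}\le\frac5{6\gamma_k}+64L_k$, and hence

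$$\frac1{\gamma_k}\le\frac{(5/6)^k}{\gamma_0}+64\sum_{l<k}(5/6)^{k-1-l}L_l.$$

Summing over $I:=\{k\mid K/2<k\le K\}$ gives $\sum_{k\in I}1/\gamma_k\le H_K$. As $|I|\ge K/2$, Jensen's inequality yields

$$\sum_{k\in I}\gamma_k\ge\frac{K^2}{4H_K}\qquad\text{and}\qquad\sum_{k\in I}\gamma_k^2\ge\frac{K^3}{8H_K^2}. \tag{3.5}$$

Both types of epoch satisfy $\lambda_k\ge\frac56\gamma_{k+1}$. The claim follows by inserting the first bound of (3.5) into (3.4).

(3) We have $\sum_k\gamma_k^2\|t^k\|^2\le\sum_k\sigma_k^2\le32R^2$. Combine this with the second bound of (3.5).

(4) The lower bound on $\gamma_k$ follows from step 2 by induction. A short epoch divides the stepsize by at least four, so infinitely many epochs are long. Along these, $S_k\to0$ by (1), and thus $x^k-z^k\to0$ and $t^k\to0$.

The iterates are bounded, so $x^k\to x^\infty$ along a further subsequence. The graph of $T$ is closed, hence $x^\infty\in\operatorname{zer}T$. Along this subsequence $\mathcal U_k(x^\infty)\to0$. By (1) applied to $x^\infty$, the whole sequence $\mathcal U_k(x^\infty)$ tends to zero. In view of (2.5), both $z^k$ and $x^k$ converge to $x^\infty$. ∎

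### 3.2 Proof of Theorem 2.2

Lemma 2.1(1)–(2) and induction show that (3.1) holds for every realization, so Theorem 3.2 applies. We first prove the pathwise claims and then take expectations.

**Pathwise claims.** By Lemma 2.1(1) and Theorem 3.2(1), each inner point satisfies

$$\|y^j-x^\star\|\le\|z^k-x^\star\|+\tfrac{17}8S_k\le\sqrt{1+(17/4)^2}\,R\le5R.$$

Also $z^0\in\mathcal V$. The set $\mathcal V$ is compact and does not depend on the draws, so $L_\star$ and $L_{\rm u}$ are finite deterministic constants. Lemma 2.1(4) gives $L_k\le10nL_\star$. Assertions (1) and (2) now follow from Theorem 3.2(1) and (4).

**Claims in expectation.** Lemma 2.1(3) and Lemma A.1 below give

$$\mathbb E\sum_{k<K}L_k^2\le\min\Big\{30L_\star^2\Big(1+\frac{2K}n\Big),\ \frac{20KL_{\rm u}^2}n\Big\}.$$

By Cauchy–Schwarz,

$$\mathbb E\sum_{k<K}L_k\le\sqrt{60}\,\min\Big\{L_\star\sqrt K+\frac{L_\star K}{\sqrt n},\ \frac{L_{\rm u}K}{\sqrt n}\Big\}.$$

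Therefore $\mathbb E H_K\le3000K^2\mathcal E_K$. The bounds in Theorem 3.2(2)–(3) are linear in $H_K$, and taking their expectations proves assertions (3) and (4). ∎

## Appendix A

For a fixed instance, finitely many epochs have only finitely many outcomes. All expectations in this appendix are thus finite sums.

### A.1 Proof of Lemma 2.1

We write $z,\gamma,S$ for $z^k,\gamma_k,S_k$, and set $d^j:=n(y^{j+1}-y^j)$. Let $a^0:=t^k-F(x^k)\in\partial g(y^0)$. The optimality condition of the proximal step gives

$$a^{j+1}:=-\tfrac1\gamma\big(d^j+y^j-z+\gamma v^j\big)\in\partial g(y^{j+1}).$$

Substituting this into step 3 of Algorithm 2.2 shows that

$$w^j=y^j-z+\gamma(v^j+a^j)\quad(j\le J),\qquad w^{j+1}=-\beta d^j+\gamma\xi^j\quad(j<J). \tag{A.1}$$

We have $y^j=\operatorname{prox}_{\frac\gamma ng}(y^j+\frac\gamma na^j)$. The argument of this proximal mapping differs by $w^j/n$ from the one defining $y^{j+1}$. Nonexpansiveness and the loop condition give, for $j<J$,

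$$\|d^j\|\le\|w^j\|\le\big(\beta^j+\tfrac1{16}\big)S,\qquad\|\xi^j\|=\frac{\ell_j}{p_{i_j}}\cdot\frac{\|d^j\|}n\le\frac{17S}{16n}\cdot\frac{\ell_j}{p_{i_j}}. \tag{A.2}$$

If $S=0$, nothing moves and $L_k=0$, so we may assume $S>0$. Let $\varepsilon_j:=[\|w^j\|-\beta^jS]_+$, and note that $\varepsilon_0=0$.

(1) By (A.1), $\tilde t^k=F(y^J)+a^J\in T(y^J)$. By (A.2),

$$\|y^j-y^0\|\le\frac Sn\sum_{l<2n}\big(\beta^l+\tfrac1{16}\big)\le\tfrac98S.$$

(2) If $J<2n$, then $\varepsilon_J>\frac1{16}S$ and hence $\gamma L_k>\frac1{16}$. So $\gamma L_k\le\frac1{16}$ implies $J=2n$, and

$$\|\tilde x^k-z+\gamma\tilde t^k\|=\|w^J+\gamma(F(y^J)-v^J)\|\le(\beta^{2n}+\gamma L_k)S\le\big(e^{-2}+\tfrac1{16}\big)S\le\tfrac15S.$$

(3) The event $\{j<J\}$ and the point $y^{j+1}$ are determined before $i_j$ is drawn. On this event, the conditional mean of $\xi^j$ is $F(y^{j+1})-F(y^j)$. Thus $v^j-F(y^j)$, stopped at $J$, is a martingale starting at zero, and

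$$\mathbb E_k\|v^J-F(y^J)\|^2\le\mathbb E_k\sum_{j<J}\|\xi^j\|^2. \tag{A.3}$$

Next, $\varepsilon_{j+1}$ is the distance from $w^{j+1}$ to the ball $\overline B(0,\beta^{j+1}S)$. Let $c$ be the projection of $-\beta d^j$ onto this ball. Then $-\beta d^j-c=-\theta d^j$ for some $\theta\ge0$ that is determined before the draw. By (A.2),

$$\theta\|d^j\|=\beta\big[\|d^j\|-\beta^jS\big]_+\le\varepsilon_j.$$

Using (A.1), we find

$$\varepsilon_{j+1}^2\le\|w^{j+1}-c\|^2=\|\gamma\xi^j-\theta d^j\|^2\le\varepsilon_j^2-2\theta\gamma\langle d^j,\xi^j\rangle+\gamma^2\|\xi^j\|^2.$$

The conditional mean of $\langle d^j,\xi^j\rangle$ is $n\langle y^{j+1}-y^j,F(y^{j+1})-F(y^j)\rangle$, which is nonnegative because $F$ is monotone. Summing over $j<J$ gives

$$\mathbb E_k[\varepsilon_J^2]\le\gamma^2\,\mathbb E_k\sum_{j<J}\|\xi^j\|^2. \tag{A.4}$$

Finally, (2.3), (A.3), (A.4) and (A.2) yield

$$\mathbb E_k[L_k^2]\le\frac4{S^2}\,\mathbb E_k\sum_{j<J}\|\xi^j\|^2\le4\Big(\frac{17}{16n}\Big)^2\mathbb E_k[Q_k]\le\frac5{n^2}\mathbb E_k[Q_k].$$

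(4) We have $p_i\ge\frac1{2n}$, and $\ell_j\le L_\star$ by (1.4). So (A.2) gives $\sum_{j<J}\|\xi^j\|\le\frac{17}4nL_\star S$. From (A.1) and (A.2) we get $\varepsilon_{j+1}\le\varepsilon_j+\gamma\|\xi^j\|$. By (1) and (1.4),

$$\|F(y^J)-v^J\|\le\tfrac98L_\star S+\sum_{j<J}\|\xi^j\|.$$

Hence $L_k\le(\frac98+\frac{17}2n)L_\star\le10nL_\star$. ∎

### A.2 An auxiliary lemma on the sampling rule

**Lemma A.1 (cost of learning the distribution).** *Suppose that all inner points of every realization lie in a fixed compact set $\mathcal V$, on which the moduli are taken. Then*

$$\mathbb E\sum_{k<K}Q_k\le\min\big\{6L_\star^2(n^2+2nK),\ 4nKL_{\rm u}^2\big\}.$$

*Proof.* There are at most $2nK$ draws in the first $K$ epochs. At a given draw, let $\ell^{(i)}$ be the difference quotient of $F_i$ between the two current inner points. These numbers are determined before the draw. By (1.3), they satisfy $\sum_i(\ell^{(i)})^2/\pi_i\le L_\pi^2$ for every positive probability vector $\pi$.

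The contribution of the draw to $Q_k$ has conditional mean $\sum_i(\ell^{(i)})^2/p_i$. This is at most $2L_{\rm u}^2$ because $p_i\ge\frac1{2n}$, which proves the second bound.

For the first bound, let $\bar G_i$ be the weights after $K$ epochs, and set $W:=\sum_i\sqrt{\bar G_i}$. Consider a draw of index $i$ that raises its weight from $G$ to $G+\alpha$, with $\alpha>0$. Its contribution to $Q_k$ is $\alpha/p_i$. We distinguish two cases.

- Suppose that $\alpha\le3G$. The weights never decrease, so $p_i\ge\sqrt G/(2W)$. Also $\sqrt{G+\alpha}-\sqrt G\ge\alpha/(3\sqrt G)$. Hence
$$\alpha/p_i\le6W\big(\sqrt{G+\alpha}-\sqrt G\big).$$
By telescoping, all draws of this kind contribute at most $6W^2$ in total.

- Suppose that $\alpha>3G$. For a fixed $i$, each increment of this kind exceeds three times the previous one, and none exceeds $2nM_i^2$. Their sum is therefore at most $3nM_i^2$. Since $1/p_i\le2n$, they contribute at most $6n^2M_i^2$.

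Together with (1.4), this shows that for every realization

$$\sum_{k<K}Q_k\le6W^2+6n^2L_\star^2.$$

Now fix a positive probability vector $\pi$. Cauchy–Schwarz gives $W^2\le\sum_i\bar G_i/\pi_i$. At each draw, the increment of $G_i$ has conditional mean $(\ell^{(i)})^2$. Hence $\mathbb E[W^2]\le2nKL_\pi^2$. Taking the infimum over $\pi$ completes the proof. ∎

## Appendix B

### B.1 Proof of Theorem 2.4

The instance is a chain whose links are hidden in randomly chosen components. Shift-type chains are the standard hard instances for nonexpansive maps [20]. Hiding the directions of a chain by a random choice and a threshold follows [24, 3]. The additional observation used here is that a short chain occupies few components. This makes $L_\star$ small, while each link remains expensive to find.

**The instance.** Set

$$\nu=\min\{2m,n\},\qquad a=\frac L{\sqrt{8\nu}},\qquad b=\frac D{\sqrt{2m}},\qquad\theta=\frac b{4m}.$$

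Let $\mathbb R^d$ be the product of $2m$ blocks, each of dimension $d_0\ge48mND^2/\theta^2$. For $s=1,\dots,2m$, draw $q_s$ uniformly from the unit sphere of block $s$, and draw $\iota_s$ uniformly from $\{1,\dots,n\}$, all independently. With $P$ the projection onto $\overline B(0,D)$, define

$$\phi_1(x)=b,\qquad\phi_s(x)=[\langle q_{s-1},Px\rangle-\theta]_+\quad(s\ge2),$$

$$F_i(x)=a\Big(\frac xn-\sum_{s:\ \iota_s=i}\phi_s(x)q_s\Big).$$

The vectors $q_s$ are orthonormal and $P$ is nonexpansive, so

$$\sum_s\big(\phi_s(x)-\phi_s(y)\big)^2\le\|x-y\|^2. \tag{B.1}$$

Thus $F=a(\mathrm{id}-\sum_s\phi_sq_s)$ is monotone.

Let $I=\{\iota_1,\dots,\iota_{2m}\}$, so that $|I|\le\nu$. Let $p$ be the average of the uniform distributions on $I$ and on $\{1,\dots,n\}$. Minkowski's inequality and (B.1) give

$$L_p\le a\big(\sqrt2+\sqrt{2\nu}\big)\le L.$$

Put $c_s=b-(s-1)\theta\in[b/2,b]$. The point $x^\star=\sum_sc_sq_s$ has norm at most $D$ and satisfies $F(x^\star)=0$.

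**A test point.** Let $c_s^\circ=c_s-[s-m]_+\theta$ and $x^\circ=\sum_sc_s^\circ q_s$. Then $\theta\le b/4\le c_s^\circ\le c_s$, so $\|x^\circ\|\le D$ and $\|x^\circ-x^\star\|\le D$. Substitution gives

$$F(x^\circ)=-a\theta\bar q,\qquad\text{where }\bar q:=\sum_{s>m}q_s.$$

Consequently, every $\hat x$ with $\langle\bar q,\hat x\rangle\le0$ satisfies

$$\operatorname{Gap}_{x^\star,D}(\hat x)\ge\langle F(x^\circ),\hat x-x^\circ\rangle\ge a\theta\sum_{s>m}c_s^\circ\ge\frac{ab^2}{16}=\frac{aD^2}{32m}. \tag{B.2}$$

**A truncated oracle.** Consider an auxiliary oracle that keeps a level $h$, initially zero. On a query $(i,x)$, it first raises $h$ by one if $h<2m$ and $\iota_{h+1}=i$. It then returns $F_i(x)$ with the sum restricted to $s\le h$.

Suppose that a query $(i,x)$ is made at level $h$. The auxiliary answer can differ from the true one only through a term with $s\ge h+2$. This requires

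$$\langle q_s,Px\rangle>\theta\quad\text{for some }s>h. \tag{B.3}$$

In a run against the auxiliary oracle, conditionally on the current level $h$ and on the previous answers, the vectors $q_s$ with $s>h$ are still independent and uniform. By Chebyshev's inequality, (B.3) has probability at most $2mD^2/(d_0\theta^2)$ at each query. Hence, with the same internal randomness, the runs against the true and the auxiliary oracle coincide except on an event of probability at most $\frac1{24}$.

**Time spent at each level.** Consider the run against the auxiliary oracle. Extend it beyond $N$ queries by cycling through the indices, so that every level is eventually reached. Let $N_s$ be the number of queries made at level $s-1$, including the one that raises the level.

Fix the internal randomness, all the directions, and $\iota_1,\dots,\iota_{s-1}$. This determines the sequence of queries made for as long as the level stays at $s-1$. The first $\lfloor n/2\rfloor$ of them name at most $n/2$ indices, and $\iota_s$ is uniform. Therefore

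$$\mathbb P(N_s>n/2)\ge\tfrac12.$$

Apply Markov's inequality to the number of $s\le m$ with $N_s\le n/2$. With probability at least $\frac13$, more than $m/4$ of $N_1,\dots,N_m$ exceed $n/2$. In that case

$$N_1+\dots+N_m>mn/8\ge N,$$

and the level after $N$ queries is below $m$.

**Conclusion.** Conditionally on the final level being below $m$, the output $\hat x$ of the auxiliary run is independent of $\bar q$. The law of $\bar q$ is symmetric, so $\langle\bar q,\hat x\rangle\le0$ with conditional probability at least $\frac12$. For the true run, (B.2) thus holds with probability at least

$$\tfrac13\cdot\tfrac12-\tfrac1{24}=\tfrac18.$$

The gap is always nonnegative, and $8\nu\le16\min\{m,n\}$. Averaging over both the instance and the algorithm, we obtain

$$\mathbb E[\operatorname{Gap}_{x^\star,D}(\hat x)]\ge\frac{aD^2}{256m}\ge\frac{LD^2}{1024\,m\sqrt{\min\{m,n\}}}.$$

The same inequality then holds for at least one fixed instance. ∎
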